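# A DIS Definition of Transversity at Next-to-Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transversity can be given an inclusive deep-inelastic (DIS) definition through the interference of a vector and a scalar current. I calculate the coefficient function of this process at two loops, in closed form, for all $x$ and with the full dependence on colour and on the number of flavours. It was previously known at one loop. Together with the recent two-loop Drell–Yan (DY) calculation, the result fixes the transversity DIS–DY $K$ factor at next-to-next-to-leading order (NNLO). It also gives the $O(\alpha_s^2)$ correction to the tensor-charge sum rule.

## 1 Introduction

### 1.1 Overview

A phenomenological $K$ factor converts densities defined in DIS into a DY cross-section, so it needs both processes at the same order. For transversity the evolution kernels and the DY cross-section have reached NNLO, while the DIS side has remained at NLO. This paper supplies the missing order. The steps are:

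- history and notation;
- the spin projection, and a subtraction that removes most infrared singularities;
- the two-loop contributions;
- the coefficient function, its checks, the sum rule and the $K$ factor;
- concluding remarks.

### 1.2 A brief history

Ioffe and Khodjamirian [1] used a scalar current to supply the chirality flip that ordinary DIS lacks. Blümlein [2] explained how the renormalisation of that current enters. Ratcliffe [3,4] turned the construction into a DIS definition of transversity by Higgs–photon interference. He calculated its one-loop coefficient and the resulting $K$ factor, and the definition used here is his.

The NLO kernels were obtained in [5] and the three-loop kernels in [6]. Palma Conte, de Florian and Volonnino [7] have now calculated transversely polarised DY at NNLO. The unpolarised two-loop DIS coefficients have long been known [8], but I know of no chiral-odd counterpart.

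I take from the literature collinear and threshold factorisation, the one-loop amplitudes, the NLO kernels and the endpoint constants. Each is stated where it is used.

### 1.3 Notation

I write $a_s=\alpha_s/4\pi$, $C_G=C_F-C_A/2$ and $\beta_0=\frac{11}3C_A-\frac23n_f$. There are $n=2-2\epsilon$ transverse dimensions. The coupling, the densities and the scalar current are renormalised in the $\overline{\rm MS}$ scheme at $\mu=Q$. A bar means $\bar x=1-x$, a star means complex conjugation, and
$$w=\bar x/x,\qquad \ell=\ln\bar x,\qquad L=-\ln x,\qquad\lambda=\ell+L .$$
Without an argument, $\mathrm{Li}_2$, $\mathrm{Li}_3$ and the Nielsen function $S_{12}$ are taken at $\bar x$. I also need
$$B=\tfrac14L^2-\tfrac12\zeta_2+L\ln(1+x)-\mathrm{Li}_2(-x),$$
$$B_3=\int_0^LB\,dL=\tfrac1{12}L^3-\tfrac12\zeta_2L+L\,\mathrm{Li}_2(-x)+2\mathrm{Li}_3(-x)+\tfrac32\zeta_3,$$
$$\Lambda_1=\mathrm{Li}_2(-w)-\zeta_2,\qquad\Lambda_2=\bar x^2\Lambda_1+\bar x(L-1).$$

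## 2 Technical Basis

### 2.1 Higgs–photon interference

The product of the currents $\bar q\gamma^\mu q$ and $\bar qq$ defines one leading-twist structure function, which multiplies $\varepsilon^{\mu PqS}/P\!\cdot\!q$:
$$h_-=C_-\otimes(\Delta_Tq-\Delta_T\bar q),\qquad C_-=\delta(\bar x)+a_sC^{(1)}+a_s^2C_-^{(2)}+\dots$$
A non-singlet axial current in place of the vector current gives $h_+=C_+\otimes(\Delta_Tq+\Delta_T\bar q)$. At this order both currents sit on the open quark line, by chirality and Furry's theorem.

### 2.2 The transverse-spin projection

Let $p$ be the incoming quark momentum, with $k^2=k^+k^--k_\perp^2$ for any vector. Choose $(p+q)^\pm=1$, $q_\perp=0$ and $p$ along the minus direction. Final parton $i$ has $k_i^+=z_i$ and $k_{i\perp}=z_iu_i$.

In the gauge $p\cdot A=0$, with $\Pi=k+A$, the two halves of the quark field obey
$$\Pi^+\eta=\Pi_\perp\xi,\qquad\Pi^-\xi=\Pi_\perp\eta .\tag1$$
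Transverse vectors are here contracted with Euclidean $\gamma$ matrices, so that juxtaposition is the Clifford product. The incoming quark has $(\xi,\eta)=(0,1)$.

The scalar vertex is $\xi'^\dagger\eta-\eta'^\dagger\xi$. The transverse vector vertex, projected with $\gamma^\mu/n$, is $\xi'^\dagger\hat\eta-\eta'^\dagger\hat\xi$, where the hat multiplies an antisymmetric product of $j$ matrices by $1-2j/n$. Call the two amplitudes $M_S$ and $M_V$. The integrand is $\langle M_S,M_V\rangle=\mathrm{Re\,Tr}(M_S^\dagger M_V)/\mathrm{Tr}\,1$, summed over polarisations. No $\gamma_5$ is needed.

Take one gluon of polarisation $e$, with quark fraction $z$ and $r=u_g-u_q$. Then (1) gives
$$M_S=-x\,re-z\,er,\qquad M_V=-(1+2\epsilon\bar x/n)\,re-(1-2\bar x/n)\,z\,er .$$
Hence $\langle M_S,M_V\rangle=2r^2T(x,z)$, with
$$T=x(1+z^2-\epsilon\bar z^2)+\epsilon\bar x\bar z(x+z)+\epsilon^2z\bar x^2/(1-\epsilon).\tag2$$
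The real correction is $2C_F\,e^{\epsilon\gamma_E}\,w^{-\epsilon}\int dz\,(z\bar z)^{-\epsilon}\,T/[\bar x\bar z\,\Gamma(1-\epsilon)]$. Adding the vertex corrections gives
$$C^{(1)}=C_F\Big\{x\Big[\frac{4\ell-3}{\bar x}\Big]_++\frac{4xL}{\bar x}-(3+4\zeta_2)\,\delta(\bar x)\Big\}.\tag3$$
This agrees with [3,4] for $x<1$. The $\delta$ term depends on how the scalar vertex is normalised.

### 2.3 Mass factorisation and a subtraction

Let $\hat C$ be the ultraviolet-renormalised partonic result and $a_sP_0+a_s^2P_1$ the transversity kernel. For $x<1$ define
$$U=w^{1+2\epsilon}\Big[\hat C^{(2)}+\frac{P_0\otimes\hat C^{(1)}}{\epsilon}+\frac{P_0\otimes P_0-\beta_0P_0}{2\epsilon^2}+\frac{P_1}{2\epsilon}\Big]=2C_FC_AU_A+4C_FC_GU_G+\tfrac43C_Fn_fU_f .$$
Then $U\to wC^{(2)}$ as $\epsilon\to0$.

An $x$-independent term in $U$ only changes the coefficient of $1/(1-x)_+$, which threshold factorisation fixes. I therefore drop such terms and write $\doteq$ for equality up to them. In particular, I may subtract from each double-emission integrand $x$ times its value at $x=1$. I call what is left the *remainder*. By (2), the one-gluon remainder vanishes in four dimensions.

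### 2.4 Terms that vanish in four dimensions

Consider first the $\epsilon^2$ term of (2). Let $VS$ be the interference and $SS$ the same diagrams with two scalar vertices. Write
$$VS=[VS-\vartheta(SS-VS)]+\vartheta(SS-VS),\qquad\vartheta=\epsilon^2/(1-2\epsilon).$$
Only the double pole of the last term matters, and the LO kernels fix it. It contributes $\frac12(\delta P\otimes\delta P+\beta_0\,\delta P)$, where $\delta P=2C_F\bar x$ is the unpolarised kernel minus the transversity kernel.

In the bracket the one-gluon remainder vanishes exactly at $z=1$. An $O(\epsilon^2)$ term can then meet a double pole only in strongly ordered collinear emission. There the product of LO kernels gives $-\frac12\delta P\otimes\delta P$. The net effect on $C^{(2)}$ is
$$C_F\beta_0\,\bar x .\tag4$$

The rest of the one-gluon remainder is $O(\epsilon)$ and integrable at $z=1$ and $x=1$. The real, virtual and counterterm poles that multiply it cancel after integration over $z$, as in any NLO calculation, so it drops out.

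Two rules follow. Wherever $T$ multiplies a pole, it may be replaced by $xT(x{=}1)$. The double-emission remainder is needed only in four dimensions, except for its residue at $\bar z=0$, which is needed through $O(\epsilon)$.

## 3 The Two-Loop Contributions

### 3.1 Two gluons, or a quark pair

Take the colour ordering with gluon 1 next to the final quark. Put
$$z_1=a\bar z,\quad z_2=b\bar z,\quad b=\bar a,\quad s_{12}=y\bar z,\quad D=1-\bar xy,$$
$$t=u_1-u_2,\quad r=au_1+bu_2-u_q,\quad\rho=r+bt,\quad r_2=z\rho/\bar z_2-t .$$
Iterating (1) gives
$$M_S=xX+Y-\frac{4a\,e_1\!\cdot\!e_2}{\bar z}+\frac{\bar x^2}{D}\,rG,$$
$$M_V=\Big(1+\frac{2\epsilon\bar x}n\Big)X+\Big(1-\frac{2\bar x}n\Big)Y-\frac{4a\,e_1\!\cdot\!e_2}{\bar z}+\frac{\bar x^2}{D}\Big(r\hat G+\frac{2z}nGr\Big),\tag5$$
where
$$X=Fr_2e_2-rA+(1/\bar z_2+1/\bar z)e_1e_2,\qquad Y=\bar z_2Fe_2r_2-zAr+e_2e_1/\bar z,$$
$$F=\frac{\bar z_2\rho e_1+ze_1\rho}{zz_1\rho^2},\qquad G=a(ae_1e_2-be_2e_1)t,$$
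$$A=\frac2y\big[a(e_2\!\cdot\!t)e_1+b(e_1\!\cdot\!t)e_2-ab(e_1\!\cdot\!e_2)t\big].$$

For $n=2$, treat the vectors as complex numbers. Put $v=r/t$, $\nu=\bar y/y=z|v|^2/(ab)$, $\kappa=\bar x^2y/D$ and $h=x-\kappa$. Equal gluon helicities leave no remainder. The two mixed configurations have
$$\bar zM_S=xf-2a-(\tfrac{xb}a+\kappa)v^*-\tfrac{za}bv,\qquad\bar zM_V=f-2a-\tfrac bav^*-\tfrac{hza}bv,$$
$$\bar zM_S=g-2a-\tfrac{ha}bv^*-\tfrac{zb}av,\qquad\bar zM_V=xg-2a-\tfrac abv^*-z(\tfrac{xb}a+\kappa)v,$$
with $af=1+a-1/(b+v^*)$ and $ag=a+\bar z_2-\bar z_2^2/[z(b+v)]$.

The ordered amplitudes give $U_A$. The sum of the two orderings, with symmetry factor $\frac12$, gives $U_G$. Let $\mathcal R$ be $z\bar z^2/4$ times the remainder, averaged over $\varphi=\arg v$. Its contribution is
$$\frac1x\int\frac{dz\,da\,dy}{\bar z}\,(z\bar z^2aby\bar y)^{-\epsilon}\,\mathcal R,\qquad\mathcal R=\bar x\alpha+\bar x^2\gamma+\kappa\nu\,\mathcal G .$$

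The only non-trivial azimuthal average is
$$\Theta=\Big\langle\mathrm{Re}\frac b{b+v}\Big\rangle=\tfrac12\big[1+\mathrm{sgn}(b-|v|)\,(1-u)^{-2\epsilon}\big]+O(\epsilon^2),\qquad u=\min\Big(\frac{|v|^2}{b^2},\frac{b^2}{|v|^2}\Big).$$
Let $\Theta'$ be $\Theta$ with $a\leftrightarrow b$. For $U_A$ one finds $\gamma=0$ and
$$\alpha=z(8a^2-4a-2-2\bar z_2)+2(z+\bar z_2^2)\Theta/b,$$
$$\mathcal G=(1+z^2)b^2+\big[z^2+\bar z_2^2-(1+z^2)a^3-(1+z^2+2\bar z_2^2)\Theta\big]/b .$$
For $U_G$ one finds $\gamma=1-\bar z^2(1-\Theta)/a$ and
$$\alpha=\frac{2\,[z\Theta+\bar z_1^2\Theta'-zb-za\bar z_1]}{ab},\qquad\mathcal G=\frac{z^2-(1+z^2)\Theta+\bar z_1^2(1-2\Theta')}{ab}.$$

At $z=1$, the explicit $O(\epsilon)$ terms of (5) add to $\mathcal R$, for the two colour structures respectively,
$$-2\epsilon a[\kappa\nu(b\nu+ha)+2(a-b)\bar x]\qquad\text{and}\qquad\epsilon(\kappa^2\nu-\bar x^2).$$
Their $\kappa$ terms cancel against the $v^2$ terms, for which $\langle\cos2\varphi\rangle=\epsilon+O(\epsilon^2)$.

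Now use $\kappa\nu/x=w-\bar x/D$ and define $\mathcal K[f]=\int_0^1dy\,\bar xf/D$. The step in $\Theta$ lies at $b=\bar y/(1-\bar zy)$. Integrating over $a$ and $z$ gives
$$\begin{aligned}U_A^{gg}\doteq{}&-w\big(\tfrac1{2\epsilon}+\tfrac{41}{12}\big)-\mathcal K\Big[-\tfrac1\epsilon\big(\tfrac{13}6+2\ln\bar y\big)+6\mathrm{Li}_2(y)+2\ln y\ln\bar y+3\ln^2\bar y\\&\qquad+\tfrac{13}6\ln y-\tfrac56\ln\bar y+\tfrac32\tfrac{y+\ln\bar y}{y^2}-\tfrac{313}{36}\Big],\\
U_G^{gg}\doteq{}&-\tfrac34w-w\bar x\big(\tfrac1{2\epsilon}+\tfrac52\big)-\mathcal K\Big[\big(\tfrac2\epsilon+\tfrac92\big)\ln\tfrac y{\bar y}+2\mathrm{Li}_2(y)-2\mathrm{Li}_2(\bar y)\\&\qquad+3\ln^2\bar y-3\ln^2y+\tfrac{2\ln\bar y}y+\tfrac{y+\ln\bar y}{y^2}+4\zeta_2-\tfrac74\Big].\end{aligned}$$
Each $\mathcal K$ integral follows by differentiating in $\bar x$. The results are
$$\begin{aligned}U_A^{gg}\doteq{}&\tfrac1\epsilon\big(\tfrac{13}6L-2\mathrm{Li}_2-L^2-\tfrac w2\big)-4\mathrm{Li}_3+14S_{12}-8L\mathrm{Li}_2-L^3+\tfrac43\mathrm{Li}_2\\&-\tfrac5{12}L^2+\big(\tfrac{313}{36}-4\zeta_2\big)L-\tfrac32\Lambda_2-\tfrac{41}{12}w,\\
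U_G^{gg}\doteq{}&-\tfrac1\epsilon\big(L^2+\tfrac12w\bar x\big)+12S_{12}-8L\mathrm{Li}_2-L^3-\tfrac94L^2+\big(\tfrac74-4\zeta_2\big)L\\&-2\bar x\Lambda_1-\Lambda_2-\tfrac34w-\tfrac52w\bar x .\end{aligned}\tag6$$

A quark pair acts as a gluon of squared mass $y\bar z$. Its transverse states give $\bar yT(h,z)$ and its longitudinal state gives $2yz$. The weight is $(1+\frac53\epsilon)(z\bar z^2y\bar y)^{-\epsilon}\,dz\,dy/(x\bar zy)$. Integrating the remainder,
$$U_f^{q\bar q}\doteq-L/\epsilon-2\mathrm{Li}_2-\tfrac12L^2-\tfrac{19}6L-\tfrac12w .\tag7$$

### 3.2 One-loop correction to single emission

I use the one-loop helicity amplitudes for $\gamma^*\to q\bar qg$ [9] and $H\to q\bar qg$ [10]. Put $s=\bar z/x$ and $s'=z/x$, and define
$$\mathsf L_0(s)=\frac{\ln s}{1-s},\qquad\mathsf L_1(s)=\frac{\mathsf L_0(s)+1}{1-s},$$
$$\mathrm{Ls}(s,s')=\mathrm{Re}\,[\mathrm{Li}_2(1-s)+\mathrm{Li}_2(1-s')+\ln s\ln s']-\zeta_2 .$$
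Including the scalar counterterm, these amplitudes replace the tree factor $1+z^2$ by $a_sc\,(C_AV_A+2C_GV_G)$. Here $c=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$ and
$$\begin{aligned}V_A={}&-(1+z^2)\Big[\tfrac2{\epsilon^2}(w^{-\epsilon}\cos\pi\epsilon+s^{-\epsilon})+\tfrac3\epsilon+5+2\mathrm{Ls}(-w,s)\Big]\\&+\tfrac32\ln s-z\mathsf L_0(s)-\tfrac12z^2\mathsf L_1(s)+1-\tfrac12(s'+z^2w),\\
V_G={}&-(1+z^2)\Big[\tfrac2{\epsilon^2}s'^{-\epsilon}+\tfrac3\epsilon+5+2\mathrm{Ls}(-w,s')\Big]-(1+3z^2)\mathrm{Ls}(s,s')\\&-2\bar zw\mathsf L_0(s)+\bar x\bar z\big[\mathsf L_0(\tfrac1s)-\mathsf L_0(\tfrac1{s'})+(1+\tfrac1{s'})\mathsf L_1(\tfrac1{s'})\big]\\&+\tfrac12\big[\bar x^2\mathsf L_1(\tfrac1s)-x\bar z-1+s'+z(2-z)w\big].\end{aligned}$$

As $z\to1$ they reduce to the vertex factor $H=-2/\epsilon^2-3/\epsilon-5+\zeta_2+O(\epsilon)$ plus the one-loop splitting amplitude. The latter is known to all orders in $\epsilon$ [11]. Relative to the tree, it equals $c\,s^{-\epsilon}$ times
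$$A:\ -\frac2{\epsilon^2}\Big[\bar x^{-\epsilon}\pi\epsilon\cot\pi\epsilon+\sum_{k\ge1}(-\epsilon)^k\mathrm{Li}_k\Big]-\frac{w/2}{1-2\epsilon},\qquad G:\ \frac2{\epsilon^2}\sum_{k\ge1}\epsilon^k\mathrm{Li}_k+\frac{w/2}{1-2\epsilon}.$$

I treat $H$ in the next subsection. I integrate the $1/\epsilon^2$ terms against the full tree, and the $w$ terms against its residue at $z=1$. With the upper sign for $A$ and the lower for $G$,
$$U^{\rm split}\doteq2\bar x^\epsilon\Big[-\tfrac1\epsilon-\tfrac32+\epsilon\big(3\zeta_2-\tfrac{21}4\big)\Big]\Big(\tfrac L\epsilon\mp\mathrm{Li}_2+\epsilon\mathrm{Li}_3\Big)\pm\tfrac w2\big(\tfrac1\epsilon+2+\ell\big).\tag8$$
What is left of $V_{A,G}$ is integrable with $dz/\bar z$. Using $\int_0^{1/x}\mathsf L_0\,ds=\Lambda_1$,
$$\begin{aligned}U_A^{\rm rest}\doteq{}&4L\mathrm{Li}_2-8S_{12}+\tfrac23L^3+\big(\tfrac52+4\zeta_2\big)L+\tfrac32\Lambda_2+\tfrac54w,\\
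U_G^{\rm rest}\doteq{}&8\mathrm{Li}_3+4L\mathrm{Li}_2+\tfrac23L^3+\tfrac32L^2+\big(\tfrac{13}2+4\zeta_2\big)L+(14\bar x-6)\Lambda_1-\tfrac72\Lambda_2-\tfrac34w .\end{aligned}\tag9$$

### 3.3 Counterterms

By Sec. 2.4 one may take $\hat C^{(1)}=2C_F[Iw^{-1-\epsilon}+H\delta(\bar x)]$, where $I=-2/\epsilon-\frac32+(3\zeta_2-\frac72)\epsilon+\dots$. The required convolution is
$$P_0\otimes w^{-1-\epsilon}=2C_F\,w^{-1-\epsilon}\big[2\ell+\tfrac32+2\psi(1)-2\psi(-\epsilon)\big].$$
In the colour basis of $U$, the components of $wP_1$ are [5]
$$p_A=\tfrac{134}9-4\zeta_2-\tfrac{13}3L+2L^2+4\ell L,\qquad p_f=2L-\tfrac{10}3,$$
$$p_G=3L+4\ell L+w\bar x\mp w\bar x\,(1+4B/\sinh L)\quad\text{for }C_\pm .$$
The $H$ term, coupling renormalisation and all collinear counterterms then add up to
$$\begin{aligned}U^{\rm ct}\doteq{}&k_1\Big[\tfrac{2L}{\epsilon^2}+\tfrac{3L}\epsilon+\lambda^2\big(2\ell-\tfrac32\big)+\lambda\big(\tfrac{25}4-14\zeta_2-3\ell\big)+(6\zeta_2-7)\ell\Big]\\&+k_2\big(\tfrac32\lambda-\lambda^2\big)+p\,\big(\tfrac1{2\epsilon}+\lambda\big),\end{aligned}\tag{10}$$
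where $(k_1,k_2)=(1,\frac{11}3)$, $(1,0)$ and $(0,-1)$ for $A$, $G$ and $f$.

### 3.4 Identical quarks

It remains to add the exchange interference for two quarks (1, 2) and an antiquark (3). Define
$$\tau_1=\sqrt{\frac{z_1}{z_2z_3}}\;\frac{u_1}{u_3-u_2}\ \text{(and cyclically)},\qquad\phi_j=\frac{\bar x\tau_j}{x+|\tau_j|^2},\qquad\psi_j=\bar x\phi_j-x\tau_j,$$
and $\varpi=\sqrt{z_1z_2z_3}$. Let $\mathsf s$ and $\mathsf v$ be half the scalar and vector amplitudes with the current on the incoming line. Let $\mathsf s'$ and $\mathsf v'$ be those with the current on the pair, with $1\leftrightarrow3$ relabelled in $\mathsf s'$. Each is a sum of two diagrams:
$$\mathsf s=\frac{z_2\psi_1+z_1z_3\tau_1^*-2\varpi}{\bar z_1^2},\qquad\mathsf v=\frac{z_1\tau_2+z_2z_3\psi_2^*-2\varpi}{\bar z_2^2},$$
$$\mathsf s'=\frac{\bar x}{z_3}\Big[\frac{z_2\phi_1-\varpi}{\bar z_1}-\frac{z_1\phi_2+\varpi}{\bar z_2}\Big],\qquad\mathsf v'=\frac{\bar x}{z_2}\Big[\bar z_3\phi_3^*-\frac{z_1z_3\phi_1^*+\varpi}{\bar z_1}\Big].$$
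For $C_\pm$ their contribution to $U_G$ is
$$-\frac1x\int dz_1dz_2\,\mathrm{Re}\big\langle\mathsf s^*\mathsf v+(\mathsf s^*\mathsf v'+\mathsf s'^*\mathsf v)\pm\mathsf s'^*\mathsf v'\big\rangle\equiv U^{\rm I}+U^{\rm II}\mp U^{\rm III}.$$

**Angular averages.** At fixed $z_j$ the phase space is a sphere. Each $\tau_j$ is a stereographic coordinate on it. The axes of $\tau_i$ and $\tau_j$ meet at an angle $\theta$ with $\sin^2(\theta/2)=\sigma=z_k/(\bar z_i\bar z_j)$. Taking azimuthal residues gives, for $i\ne j$,
$$\langle\tau_i\tau_j\rangle=-1,\qquad\langle\phi_i\tau_j\rangle=1+\frac{\ln(1-\bar x\sigma)}{\bar x\sigma},\qquad E(\sigma)\equiv\langle\phi_i^*\tau_j\rangle=1-\frac{\ln(1+w\bar\sigma)}{w\bar\sigma}.$$

For $\langle\phi_i\phi_j\rangle$, define $\eta$ by $\sinh(\eta/2)=\sqrt\sigma\sinh(L/2)$. One Feynman parameter gives
$$\langle\mathrm{Im}\,\phi_i\,\mathrm{Im}\,\phi_j\rangle=\big[L\coth(L/2)-\eta\coth(\eta/2)\big]/(2\bar\sigma).$$
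Each $\phi_j$ is the gradient of $\ln D$ with respect to its own axis. Hence $\langle\phi_i\phi_j\rangle=2\sigma\partial_\sigma[\bar\sigma\langle\mathrm{Im}\,\phi_i\,\mathrm{Im}\,\phi_j\rangle]$, that is,
$$\mathcal F(\sigma)\equiv\langle\phi_i\phi_j\rangle=\eta/\sinh\eta-1 .$$

**Momentum fractions.** Integrate at fixed $\sigma$, with a plus prescription at $\bar z_1=0$ and $\bar z_2=0$. Define $j_0=-\ln\bar\sigma$, $j_{k+1}=[j_k-j_k(0)]/\sigma$ and $W=j_2-2j_1+j_0+\frac32$. Then
$$\begin{aligned}U^{\rm I}\doteq{}&-\frac1x\int_0^1\!d\sigma\Big\{(6j_3-6j_2+2j_1)\,\bar x\bar\sigma E+4\bar x(2j_2-3j_1+j_0+2)\\&\qquad+W\big[\bar x^2\mathcal F-\bar x(1+x)-\tfrac{2x}\sigma\ln(1-\bar x\sigma)\big]\Big\},\\
U^{\rm II}={}&\frac{w\rho_{\rm II}}{2\epsilon}-w\int_0^1\!d\sigma\Big\{\langle\psi_i\phi_j\rangle(W+j_0-3)+\tfrac{\bar\sigma}\sigma\big[E-\bar\sigma E(0)\big]\big(2j_0-\tfrac32\big)\\&\qquad-\tfrac12(1+3\bar\sigma)E(0)+\bar\sigma(4j_0-6+2j_2)\Big\},\\
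U^{\rm III}={}&w\bar x\Big\{-\frac{\rho_{\rm III}}{2\epsilon}+\zeta_2-2+(3\zeta_2+1)\mathcal F(1)-2M_1-2M_2-\tilde M\Big\}.\end{aligned}$$
Here $\rho_{\rm II}$ and $\rho_{\rm III}$ are the collinear residues, $M_k=\int\mathcal Fj_k\,d\sigma$ and $\tilde M=\int[\mathcal F-\mathcal F(1)]\,j_0\,d\sigma/\bar\sigma$.

Expanding in $\bar x$ shows that $-\int j_k\ln(1-\bar x\sigma)\,d\sigma$ equals, for $k=1,2,3$,
$$\mathrm{Li}_3+S_{12},\qquad\mathrm{Li}_2(-w)-\bar x\Lambda_1,\qquad\tfrac12\big[\mathrm{Li}_2(-w)+L-\Lambda_2\big].$$
The function $\mathcal F$ depends only on $\sigma w\bar x$, so differentiating in $L$ and integrating by parts gives the other integrals. With $\chi=\coth(L/2)$,
$$w\bar x(M_0+1)=4S_{12}+\tfrac13L^3-4B_3,\qquad M_1=2\chi B-\tfrac12L^2,$$
$$M_2=\tfrac13\chi(2-w\bar x)B+\tfrac1{12}w\bar x(L^2-2\zeta_2)+\tfrac13(\chi L-2),\qquad\tilde M\sinh L=\tfrac16L^3-2\int_0^L\frac B\chi\,dL .$$

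**Collinear residues.** These are crossings of the splitting $q\to q_iq_j\bar q_k$. Let $x_i,x_j,x_k$ be its momentum fractions, $\mathsf u=k_\perp/x$ for each parton, and $\zeta=(\mathsf u_i-\mathsf u_k)/(\mathsf u_j-\mathsf u_k)$. Gluon exchange with equal or opposite helicities gives $G_1^\pm$, and the $-2\epsilon$ extra polarisations give $\Sigma_1$:
$$G_1^+=\frac2{\bar x_i}\Big[1+\frac{1-\zeta^*}{x_k}+\frac{x_i\zeta}{x_j}\Big],\qquad G_1^-=\frac2{\bar x_i}\Big[\frac{\bar x_j-x_i\zeta}{x_k}+\frac{\zeta^*}{x_j}\Big],\qquad\Sigma_1=\frac{\bar x_i\zeta-x_j}{x_jx_k}.$$
Index 2 means $i\leftrightarrow j$ and $\zeta\to1/\zeta$. Put $\Xi=\Sigma_1^*\Sigma_2\zeta/\zeta^*$. Through $O(\epsilon)$ the projected traces are
$$\text{II:}\quad\mathrm{Re}\big[G_1^-G_2^+-2\epsilon(2\Xi-\Sigma_2^*G_1^-)\big],\qquad(x_i,x_j,x_k)=(1/x,-w\bar y,-wy),$$
$$\text{III:}\quad\mathrm{Re}\big[G_1^-G_2^--4\epsilon\,\Xi\big],\qquad(x_i,x_j,x_k)=(-w\bar y,-wy,1/x).$$

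At fixed parent virtuality the transverse averages are Gaussian. With $u=x_ix_j/x_k$ and $l=\ln(1+u)-\epsilon\,\mathrm{Li}_2(-u)$,
$$\zeta\to x_j/\bar x_i,\qquad1/\zeta\to x_i/\bar x_j,\qquad\zeta/\zeta^*\to1-(1-2\epsilon)\,l/u .$$

The virtuality is proportional to $\bar zD$. Changing to fixed $\bar z$ therefore adds $-2\epsilon\ln D$ times the four-dimensional density at fixed $D$. These densities are
$$T_{\rm II}=1-\frac{3x}D-4\Big(\frac1{wy}+\frac xD\Big)\ln D,\qquad T_{\rm III}=1+\frac{4x}{(1+x)D}\ln\frac{x+\bar xy}D .$$
Altogether,
$$\begin{aligned}\rho_{\rm II}&=\int_0^1\!dy\Big\{\Big(\frac x{y\bar y}\Big)^\epsilon\Big[(2+4\epsilon)\big(1-(1+x)\bar y\big)+\frac{2x(1+\bar x^2y^2)\,l}D\Big]\\&\qquad\qquad-2\epsilon\big[\bar x+D-2\bar y+(D-\bar x)l+T_{\rm II}\ln D\big]\Big\},\\
\rho_{\rm III}&=\int_0^1\!dy\Big\{\Big(\frac x{y\bar y}\Big)^\epsilon\Big[1+2\epsilon+\frac{2l}{1+u}\Big]-\epsilon\big[1-l+2T_{\rm III}\ln D\big]\Big\}.\end{aligned}$$
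The weight-three parts again follow by differentiation in $L$:
$$\begin{aligned}w\rho_{\rm II}&=4\mathrm{Li}_2+2L^2-3L+w+\epsilon\big(16\mathrm{Li}_3+4S_{12}+8L\mathrm{Li}_2+2L^3-6\mathrm{Li}_2-\tfrac32L^2-8L+4w\big),\\
\rho_{\rm III}&=1+3\epsilon+\frac{4}{\sinh L}\Big\{B+\epsilon\Big[\frac{L^3}6+\int_0^L\!dL\Big(\chi B+\frac{\mathrm{Li}_2+L^2/4-B}\chi\Big)\Big]\Big\}.\end{aligned}$$
This completes $U^{\rm III}$. The other two terms sum to
$$\begin{aligned}U^{\rm I}+U^{\rm II}\doteq{}&\tfrac1{2\epsilon}(4\mathrm{Li}_2+2L^2-3L+w)-18S_{12}+4L\mathrm{Li}_2+12B_3-\tfrac32L^2+(2\zeta_2-11)L\\&+(6-12\bar x)\Lambda_1+\tfrac92\Lambda_2+\tfrac52w+w\bar x(4\zeta_2-2+4M_1-2M_2).\end{aligned}\tag{11}$$

### 3.5 The endpoint

As $x\to1$ the coefficient factorises into hard vertex factors and a jet function that is independent of the current [12]. Its distributions are therefore those of the $F_2$ coefficient multiplied by $R$, the ratio of the space-like scalar and vector hard coefficients. From [13],
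$$R=1+6C_Fa_s+a_s^2C_F\Big[C_F\big(\tfrac{177}8-13\zeta_2\big)+C_A\big(\tfrac{5269}{72}+13\zeta_2-18\zeta_3\big)-n_f\big(\tfrac{365}{36}+2\zeta_2\big)\Big].$$
For $F_2$, the one-loop coefficients of $1/\bar x_+$ and $\delta(\bar x)$ are $-3C_F$ and $-(9+4\zeta_2)C_F$. At two loops they are [8]
$$C_F^2\big(\tfrac{51}2+36\zeta_2-8\zeta_3\big)+C_FC_A\big(-\tfrac{3155}{54}+\tfrac{44}3\zeta_2+40\zeta_3\big)+C_Fn_f\big(\tfrac{247}{27}-\tfrac83\zeta_2\big)$$
and
$$\begin{aligned}&C_F^2\big(\tfrac{331}8+69\zeta_2-78\zeta_3+6\zeta_2^2\big)+C_FC_A\big(-\tfrac{5465}{72}-\tfrac{251}3\zeta_2+\tfrac{140}3\zeta_3+\tfrac{71}5\zeta_2^2\big)\\&\quad+C_Fn_f\big(\tfrac{457}{36}+\tfrac{38}3\zeta_2+\tfrac43\zeta_3\big).\end{aligned}$$
These fix the dropped constants and the $\delta$ term.

## 4 The DIS Definition at NNLO

### 4.1 The coefficient function

Adding (4), (6)–(11) and $\mp U^{\rm III}$, the functions $\Lambda_{1,2}$ cancel. The main result is
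$$\boxed{\begin{aligned}C_\pm^{(2)}={}&\frac x{\bar x}\Big[2C_FC_A\Phi_A+4C_FC_G\Phi_G+\tfrac43C_Fn_f\Phi_f\Big]+4C_FC_G\,\mathcal E_\pm\\&+2C_F(C_A-C_F)\,\ell-6C_FC_A+C_F\beta_0(2-x)+c_\delta\,\delta(\bar x).\end{aligned}}\tag{12}$$
Terms $x\ell^k/\bar x$ are read as $x[\ell^k/\bar x]_+$. The functions are
$$\begin{aligned}\Phi_A={}&2\ell^3+7\ell^2L+8\ell L^2+\tfrac53L^3-6\mathrm{Li}_3+6S_{12}+\big(2\ell-4L+\tfrac{13}3\big)\mathrm{Li}_2-\tfrac{49}6\ell^2-\tfrac{62}3\ell L\\&-\tfrac{119}{12}L^2+\big(\tfrac{707}{36}-12\zeta_2\big)\ell+\big(\tfrac{82}3-12\zeta_2\big)L-\tfrac{5905}{216}+\tfrac{49}3\zeta_2+18\zeta_3,\\[3pt]
\Phi_G={}&2\ell^3+7\ell^2L+6\ell L^2-\tfrac13L^3+12B_3+6\mathrm{Li}_3-6S_{12}-(2\ell+3)\mathrm{Li}_2-\tfrac92\ell^2-6\ell L\\&-\tfrac34L^2-\big(\tfrac34+8\zeta_2\big)\ell-(7+6\zeta_2)L+\tfrac{15}8+9\zeta_2-2\zeta_3,\\[3pt]
\Phi_f={}&\ell^2+4\ell L+\tfrac52L^2-2\mathrm{Li}_2-\tfrac{29}6\ell-8L+\tfrac{247}{36}-2\zeta_2,\\[3pt]
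\mathcal E_-={}&\frac{2x\,\Omega}{1+x}+\bar x\big(2\lambda-\tfrac{19}3\big)-\tfrac43(1+x)L+\frac{4(1+x^3)}{3x}B-\frac{1-x^3}{3x}(L^2-2\zeta_2),\\[3pt]
\mathcal E_+={}&-\frac{2x\,\Omega}{1+x}+12(1+x)B-3\bar x(L^2-2\zeta_2).\end{aligned}$$
In terms of harmonic polylogarithms of $x$ [14],
$$\Omega=7\zeta_3+(2\zeta_2-1)H_0-8\zeta_2H_{-1}+6H_{-2,0}-3H_{0,0,0}-2H_3-8H_{-1,-1,0}+10H_{-1,0,0}+4H_{-1,2}.$$
The endpoint coefficient is
$$\begin{aligned}c_\delta={}&C_F^2\big(\tfrac{19}2+32\zeta_2-78\zeta_3+6\zeta_2^2\big)+C_FC_A\big(-\tfrac{49}{18}-\tfrac{212}3\zeta_2+\tfrac{86}3\zeta_3+\tfrac{71}5\zeta_2^2\big)\\&+C_Fn_f\big(\tfrac{23}9+\tfrac{32}3\zeta_2+\tfrac43\zeta_3\big).\end{aligned}$$

### 4.2 Checks

The calculation was done by hand. It passes four checks that were not imposed on it.

1. All $x$-dependent poles cancel in each colour structure. Equivalently, the calculation reproduces the NLO kernels of [5] for $x<1$, up to the dropped constant.

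2. The coefficients of $[\ell^k/\bar x]_+$ for $k=1,2,3$ agree with threshold factorisation.

3. The $C_FC_A$ part, $\Phi_A-\Phi_G$, reproduces the function that multiplies $(1+x^2)/(1-x)$ in the $C_FC_A$ part of the unpolarised coefficient [8]. The only difference is a term $-\frac{11}2L$.

4. The first moment of $C_-^{(2)}$ is given by massless two-loop propagator integrals, so it cannot contain $\pi^2$ or $\pi^4$. Without its $\delta$ term, (12) integrates to
$$\begin{aligned}&2C_FC_A\big(\tfrac{4333}{216}+\tfrac{82}3\zeta_2-\tfrac{41}6\zeta_3-\tfrac{43}2\zeta_4\big)+4C_FC_G\big(\tfrac5{24}-8\zeta_2+\tfrac{31}2\zeta_3-\tfrac{15}4\zeta_4\big)\\&\quad-\tfrac43C_Fn_f\big(\tfrac{49}9+8\zeta_2+\zeta_3\big).\end{aligned}$$
All five even zeta values cancel against $c_\delta$. This tests the finite parts over the whole range of $x$.

### 4.3 The tensor-charge sum rule

The first moment of (3) vanishes, so the leading correction appears at two loops. With $\delta q$ the tensor charge,
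$$\int_0^1h_-\,dx=\delta q(Q^2)\Big\{1+a_s^2C_F\Big[C_F\big(\tfrac{31}3-16\zeta_3\big)+C_A\big(\tfrac{1997}{54}-16\zeta_3\big)-\tfrac{127}{27}n_f\Big]\Big\}.\tag{13}$$
For three colours the brace is $1+(3.448-0.392\,n_f)(\alpha_s/\pi)^2$.

### 4.4 The Drell–Yan $K$ factor

Let $1+a_s\Delta^{(1)}+a_s^2\Delta^{(2)}$ be the moments of the valence–valence DY coefficient for transverse polarisation. Eliminating the densities in favour of $h_-$ divides this by $C_-^2$:
$$K^h=1+a_s\big[\Delta^{(1)}-2C^{(1)}\big]+a_s^2\big[\Delta^{(2)}-2C_-^{(2)}-2C^{(1)}\Delta^{(1)}+3(C^{(1)})^2\big].\tag{14}$$
The first bracket is the quantity calculated in [3,4]. The second is now determined by (12) and [7]. The regular part of $\Delta^{(2)}$ is partly numerical and is not printed in [7], so I do not evaluate (14) at finite moments.

The large-moment limit is explicit. The soft and virtual DY terms are independent of spin [7], so the ratio to the unpolarised factor $K^f$ tends to
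$$\frac{K^h}{K^f}\to R^{-2}=1-4\,\frac{\alpha_s}\pi-(24.63-2.238\,n_f)\Big(\frac{\alpha_s}\pi\Big)^2 .$$
This offset comes entirely from the normalisation of the scalar current. Dividing that current by $R$ removes it, which extends the one-loop convention of [4] to two loops.

## 5 Comments and Concluding Remarks

The following points are now settled:

- The DIS coefficient function for transversity is known at NNLO, for both $\Delta_Tq-\Delta_T\bar q$ and $\Delta_Tq+\Delta_T\bar q$. It matches the accuracy of the evolution kernels and of the DY cross-section.
- With an $\overline{\rm MS}$ scalar current, the first moment of $h_-$ equals the tensor charge up to the $O(\alpha_s^2)$ term in (13).
- Through NNLO, the difference between the transverse and unpolarised $K$ factors at threshold is a matter of convention.

One question remains open. Away from threshold, the stability of the DY asymmetry raised in [3,4] depends on the regular part of $\Delta^{(2)}$. Equation (14) reduces that question to a numerical evaluation.

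## References

[1] B. L. Ioffe and A. Khodjamirian, Phys. Rev. D 51 (1995) 3373.

[2] J. Blümlein, Eur. Phys. J. C 20 (2001) 683.

[3] P. G. Ratcliffe, hep-ph/0211222.

[4] P. G. Ratcliffe, hep-ph/0412157.

[5] W. Vogelsang, Phys. Rev. D 57 (1998) 1886; A. Hayashigaki, Y. Kanazawa and Y. Koike, Phys. Rev. D 56 (1997) 7350; S. Kumano and M. Miyama, Phys. Rev. D 56 (1997) R2504.

[6] V. N. Velizhanin, Nucl. Phys. B 864 (2012) 113; J. Blümlein, P. Marquard, C. Schneider and K. Schönwald, Nucl. Phys. B 971 (2021) 115542.

[7] L. Palma Conte, D. de Florian and G. F. Volonnino, arXiv:2612.09045.

[8] W. L. van Neerven and E. B. Zijlstra, Phys. Lett. B 272 (1991) 127; S. Moch and J. A. M. Vermaseren, hep-ph/9912355.

[9] W. T. Giele and E. W. N. Glover, Phys. Rev. D 46 (1992) 1980; Z. Bern, L. Dixon and D. A. Kosower, Nucl. Phys. B 513 (1998) 3.

[10] J. Campbell, R. K. Ellis, F. Maltoni and S. Willenbrock, hep-ph/0204093; T. Ahmed et al., arXiv:1405.2324.

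[11] Z. Bern, V. Del Duca, W. B. Kilgore and C. R. Schmidt, Phys. Rev. D 60 (1999) 116001; D. A. Kosower and P. Uwer, Nucl. Phys. B 563 (1999) 477.

[12] G. Sterman, Nucl. Phys. B 281 (1987) 310; T. Becher, M. Neubert and B. D. Pecjak, JHEP 01 (2007) 076.

[13] R. V. Harlander and W. B. Kilgore, hep-ph/0304035; A. Chakraborty et al., arXiv:2204.02422.

[14] E. Remiddi and J. A. M. Vermaseren, Int. J. Mod. Phys. A 15 (2000) 725.
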